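# The Square-Root Overhead of Fireballs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Accattoli and Sacerdoti Coen proved that n steps of the fireball calculus, from a term of size m, can be simulated on a RAM in time O((n+1)m). We lower this to O(m + n√m). We prove the same bound for strong call-by-value normalisation and for normal-order normalisation of the full λ-calculus. For the fireball calculus, lowering the exponent 1/2 would refute the NFA Acceptance hypothesis. Conversely, a truly subcubic deterministic algorithm for online matrix–vector multiplication would lower it.

## 1. Known and new results

Throughout, t is the initial term, m is its size, and n is a number of β-steps. We use the unit-cost RAM with words of Θ(log(m+n)) bits. The input is a syntax tree with numbered variables.

### Previous work

- **Fireball calculus (open call-by-value).** The main theorem of [1] is the *bilinear* bound O((n+1)m). Later machines [2, 3] are simpler and have the same bound.
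- **Strong call-by-value.** The strategy of Grégoire and Leroy [4] has polynomial overhead [5]. A closely related strategy has bilinear overhead [6].
- **Normal order.** Polynomial overhead was proved in [7]. The best bound I know is that of the RKNL machine [8], which makes a bilinear number of transitions.
- **Closed terms.** For weak call-by-name and call-by-need on *closed* terms, the dependence on m can be made logarithmic [9].

I know of no earlier bound below bilinear for open or strong evaluation.

### New results

**Theorem 1.** The first n steps of the fireball calculus from t can be simulated deterministically in time **O(m + n√m)**. For evaluation to normal form, n need not be known in advance.

**Theorem 2.** If t reaches its β-normal form in n steps of (a) strong call-by-value or (b) normal order, that normal form can be computed deterministically in time **O(m + n√m)**.

As in all previous work, the result is returned in shared form. Ours is a graph of closures described by O(m+n) words. The ordinary term can then be printed in time linear in its size.

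Let REDEX be the following problem: given t and n, print the redex contracted by the n-th fireball step, promised to exist and to have constant size. Our evaluator solves it in time O(m + n√m).

**Theorem 3.** Let 0 < ε ≤ 1/2.

- **(a)** Fix γ ∈ (1/2, 3/2]. If REDEX with n = Θ(m^γ) can be solved in time O((n√m)^(1−ε)), then the NFA Acceptance hypothesis [10] is false. In particular, this follows from any O((m+n)m^(1/2−ε)) algorithm.
- **(b)** Take any of the three strategies. Suppose an algorithm halts exactly on its normalising terms, in time O((m+n)m^(1/2−ε)). Then a combinatorial reduction gives triangle detection in N-vertex graphs in time O(N^(3−2ε)).

In online matrix–vector multiplication (OMv) [11], one receives an L×L Boolean matrix and then L vectors. Each product must be output before the next vector is seen.

**Theorem 4.** If OMv has a deterministic O(L^(3−ε)) algorithm, where 0 < ε ≤ 1, then the bound of Theorem 1 can be replaced by O((m+n)m^(1/2−ε/7)).

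Theorems 1 and 2 are unconditional. I state Theorems 3 and 4 as reductions because prominent hardness hypotheses have recently been refuted [12]. I know of no refutation of the NFA Acceptance or OMv hypotheses.

### Why a different representation is needed

The machine of [1] outputs a term with explicit substitutions. For that format the bilinear bound is optimal.

Write M^p(P) for M(M(…(M P))) with p copies of M, and let a be free. The term

t_p = (λg. g^p(a)) (λx. a^p(x))

has size 4p+5 and evaluates in p+1 steps to a^(p²)(a). By induction on a term with explicit substitutions, no branch of its unfolding has more applications than the term itself. The output therefore has size at least p² = Ω(nm).

The cost is not only a matter of output. The machine of [1] also spends Θ(p²) time on (λz.a) t_p, whose result is a.

So we must neither copy nor traverse the body of an applied function. We leave the code in place, jump directly to the next redex, and record only the positions that change.

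The proofs use several known ideas: closures, the abstraction/inert labels of [1], memoisation as in [5, 6, 8], and square-root decomposition. The new ingredients are closures with patches and an index of the redexes that an environment creates in the code.

## 2. Preliminaries

### 2.1 The fireball calculus

Terms are taken up to α-equivalence. Free variables play the role of the symbols of [1]. Fireballs f, inerts i and evaluation contexts F are

f ::= λx.M | i,  i ::= x | i f,  F ::= ⟨·⟩ | M F | F f.

The reduction is F⟨(λx.M) f⟩ → F⟨M{x:=f}⟩, and it is deterministic [1]. Evaluation contexts compose, so the derivation from F⟨M⟩ begins with the derivation from M.

A β-redex is *weak* if it is not under an abstraction. *Right-to-left postorder* lists the argument of an application, then its function part, then the application itself.

**Lemma 5.** A term is a fireball if and only if it has no weak redex. Otherwise, its first weak redex in right-to-left postorder has a fireball argument and lies in an evaluation context.

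*Proof.* The first claim is an immediate induction. For the second, consider the argument of that redex, and the argument of any application whose function part contains the redex. These arguments come wholly earlier in the order. They have no weak redex, so they are fireballs. ∎

### 2.2 Environments and objects

Assume the binders of t have distinct names, different from the free variables. Write t_u for the subterm at node u. A *stamp* is an integer σ issued by a counter. It gives a name x^σ for every variable x of t, with x^0 = x.

An **environment** e maps every variable of t to a stamp or to an object. The *value* of x is x^σ if e(x) is the stamp σ. It is ⟦o⟧ if e(x) is the object o. Write ⟦u,e⟧ for the capture-avoiding substitution of these values for the free variables of t_u.

The initial environment e₀ maps everything to 0. We say that e *fits* u if every variable mapped to an object is bound at a proper ancestor of u. In that case e also fits all descendants of u.

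An **object** is a tuple o = (u,e,P,σ) such that:

- e fits u, and u is not a variable that e maps to an object;
- P is an ordered list of *patches* (v,o′), where the nodes v are proper descendants of u with disjoint subtrees, and the objects o′ are older than o;
- σ was issued after e was created.

To obtain its denotation ⟦o⟧, write ⟦u,e⟧ with each binder λx of t_u named x^σ. This causes no clash, by the last condition. Then, for each patch (v,o′), replace the subterm at v by ⟦o′⟧, allowing capture.

A node of t_u is *exposed* if it is not at or below a patched node. Objects have two flags:

- abs(o): ⟦o⟧ is an abstraction. This holds exactly when u is an abstraction.
- red(o): ⟦o⟧ contains a β-redex. This flag is used, and computed, only in Sections 4 and 5.

The constructor mk(u,e,P) returns o if P = [(u,o)]. It returns e(u) if u is a variable mapped to an object. Otherwise it creates (u,e,P,σ) with a new stamp σ.

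There are two operations on environments. Both leave the old environment intact.

- **bind(e,x,o)**, for e fitting the node λx.b, maps x to o. The result fits b, and ⟦λx.b,e⟧ ⟦o⟧ contracts to ⟦b, bind(e,x,o)⟧.
- **open(e,u,σ)**, for e fitting u and σ new, maps every variable bound in t_u to σ. The result e′ fits u. In the denotation of (u,e,[],σ), the subterm at each node v is ⟦v,e′⟧.

Both operations overwrite only stamps.

**Output.** Each evaluator below creates O(n+1) objects, patches and environments. Each environment is described by one operation on an earlier one. Together with t, this is the shared output.

To print an object, traverse t_u along with its patch list. At a patch, or at a variable mapped to an object, jump to that object. Every jump lands on an actual constructor of the output. With the constant-time lookups of Lemma 6, printing therefore takes constant time per output node.

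### 2.3 Finding active nodes

An **index** consists of a linear order on the nodes of t and O(m) *triggers*, of two kinds:

- (v,⊤), which is always live;
- (v,x,φ), with φ ∈ {abs, red}, which is live in e if e(x) is an object with flag φ.

A node v is *active* in e if one of its triggers is live. For an interval J of the order, **next(e,J)** returns the first active node of J, if there is one.

**Lemma 6.** Fix a constant number of indices. After O(m) preprocessing, a lookup e(x) takes O(1) time, and each of bind, open and next takes O(√m) time.

*Proof.* Let B = ⌈√m⌉.

*Entries.* Number the bound variables by the preorder of their binders, followed by the free variables. Those bound in any t_u then form an interval. Store e as an array of O(B) pointers to immutable blocks of B entries. Lookup takes O(1) time.

Both updates assign a single value to an interval. To do so, copy the pointer array and at most two boundary blocks. Point all interior positions to one new constant block. This takes O(B) time.

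*Triggers.* For each index, bucket-sort the triggers by node, and record where the triggers of each node begin. Cut the sorted list into O(B) *chunks* of at most B triggers. For each pair (x,φ), list the distinct chunks containing a trigger (·,x,φ). These lists have total length O(m), and each has length O(B).

An environment stores one bit per chunk, telling whether the chunk contains a live trigger. For e₀ the bits come from the triggers (v,⊤). The operation open leaves them unchanged. The operation bind(e,x,o) copies them and sets the bits listed for (x,φ), for each flag φ of o. No bit needs clearing, because only a stamp is overwritten.

The triggers of J form a segment of the sorted list. To find the first live one, test the at most two boundary chunks directly. Scan the bits of the interior chunks, and test the first chunk whose bit is set. This takes O(B) time. ∎

It now suffices to give evaluators that use O(n+1) environment operations and O(n+1) further time.

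## 3. The fireball calculus: proof of Theorem 1

Let u be the root of t or the body of an abstraction. The *region* of u consists of the nodes of t_u that are not strictly below an abstraction of t_u. The regions partition the nodes of t.

**Index 1** lists the regions consecutively, each in right-to-left postorder. An application v has:

- the trigger (v,⊤) if its function child is an abstraction;
- the trigger (v,x,abs) if its function child is the variable x.

A global counter `fuel` starts at the requested number of steps, or at ∞. We call Run(root, e₀).

```
Run(u,e):
  P := [];  J := the region of u
  while fuel > 0:
    if P ends with (p,o), abs(o) holds, and p is a function child:
        v := the parent of p
    else:
        v := next(e,J);  if there is none, leave the loop
    let l, r be the function and argument children of v
    remove from the end of P the lists Pl, Pr of patches in t_l, t_r
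    g := mk(l,e,Pl);  d := mk(r,e,Pr)        // g = (λx.b, e', [], _)
    fuel := fuel − 1
    append (v, Run(b, bind(e',x,d))) to P
    J := the part of the region after v
  return mk(u,e,P)
```

Run patches only application nodes of the current region. So an abstraction object created by Run has no patches.

Every call will satisfy this precondition: e fits u, and the objects in e were created by Run and denote fireballs. The environment of an object created by Run is that of an earlier call, so its objects have the same property.

**Lemma 7.** Let j be the minimum of the available fuel and the length of the derivation from ⟦u,e⟧. If j is finite, Run(u,e) terminates, spends j units of fuel, and returns an object denoting the j-th reduct.

*Proof.* We use induction on j. Let T be ⟦u,e⟧ with the current patches inserted. No binder lies above a patch, so nothing is captured. At the head of the loop we maintain three invariants.

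1. T is the reduct of ⟦u,e⟧ by as many steps as this call has spent fuel.
2. P is sorted, and J is the part of the region after its last node (the whole region if P is empty).
3. If fuel remains, all patches denote fireballs, and no exposed node of the region before J is a redex of T.

They hold initially. Suppose fuel remains. Patches and values are fireballs, so they contain no weak redex. By invariant 3, all weak redexes of T are at application nodes in J.

Consider an application q in J. Its function child immediately precedes it in the order. If that child is patched, it is the last patch, and q is a redex exactly when the patch is an abstraction. If the child is not patched, q is a redex exactly when q is active.

Hence the algorithm selects the first weak redex v of T. If it finds none, T is a fireball by Lemma 5 and is correctly returned.

The nodes of the region at or below v form an interval ending at v. The patches below v therefore form a suffix of P, and the subterm of T at v is ⟦g⟧⟦d⟧. By Lemma 5, ⟦d⟧ is a fireball and

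T = F⟨⟦g⟧⟦d⟧⟩ → F⟨⟦b, bind(e′,x,d)⟧⟩.

The recursive call satisfies the precondition and has a smaller j. By induction it performs the next steps of the derivation, and it returns a fireball if fuel remains.

An exposed node before v is neither a descendant nor an ancestor of v, so its subterm is unchanged. All three invariants are restored. Every completed iteration spends fuel, so invariant 1 gives termination and the claim. ∎

**Cost.** A run of n steps makes n+1 calls, n binds, at most 2n+1 calls to next, and at most 3n+1 objects. It creates n patches. Each patch is removed from a list at most once and belongs to at most one object. Lemma 6 gives total time O(m + n√m), which proves Theorem 1. ∎

To solve REDEX, print g and d at the n-th step.

We can also recover the output format of [1] in time O((n+1)m). Write one explicit substitution per object, containing a copy of t_u that refers to older objects. Thus Theorem 1 implies the bilinear bound of [1] for the fireball calculus.

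## 4. Strong call-by-value: proof of Theorem 2(a)

The strategy [4, 5] evaluates M to a fireball and then recursively normalises the body of each outermost abstraction. Write S(M) for the result and cost(M) for the total number of steps. The order in which the bodies are treated affects neither.

On fireballs we have

S(x) = x,  S(λx.M) = λx.S(M),  S(i f) = S(i) S(f),  (∗)

and the costs add. Also, cost(M) = 0 exactly when M is β-normal.

**Index 2** lists the nodes in preorder.

- An occurrence v of a variable x has the trigger (v,x,red).
- An abstraction receives a copy of every Index 1 trigger in the region of its body.

Since regions are disjoint, there are O(m) triggers. In this section "active" refers to Index 2, while Run continues to use Index 1.

**Computing red.** We use Run with infinite fuel, so every object (u,e,P,σ) it creates denotes a fireball. A redex in that fireball lies in a patch, in the value of an exposed variable, or at an application in the body region of an exposed abstraction.

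Hence the object is red exactly when some patch is red or some exposed node is active. The exposed nodes form at most |P|+1 intervals. We compute the flag when the object is created, using at most |P|+1 calls to next.

**The procedure Deep(o)** takes an object o = (u,e,P,_) created by Run. If o is not red, it returns o. If a result is stored for o, it returns that result; call this a *hit*. Otherwise it *expands* o as follows.

Take a new stamp σ and set e′ = open(e,u,σ). Enumerate the topmost exposed active nodes. To do this, call next on the gaps between patches, skipping the subtree of each node found. Build a list P′, in preorder, containing:

- (v, Deep(o′)) for each patch (v,o′) of P;
- (v, Deep(e(x))) for each occurrence v of a variable x that was found;
- (b, Deep(Run(b,e′))) for each abstraction λx.b that was found.

Store and return (u,e,P′,σ). The whole algorithm is Deep(Run(root,e₀)).

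**Lemma 8.** If S(⟦o⟧) exists, Deep(o) terminates and returns an object denoting it. Moreover, cost(⟦o⟧) equals the number of steps made by Run during the call, plus the sum of cost(⟦o′⟧) over all hits on objects o′ during the call.

*Proof.* We use lexicographic induction on the cost and size of ⟦o⟧, maintaining that stored results are correct. Only expansion needs an argument.

Write T for ⟦o⟧ with the binders of t_u stamped by σ, and T_w for its subterm at node w. Let V be the set of nodes patched by P′. Consider a node w of t_u that is not at or below a node of V. We claim that T_w is a fireball.

- If w is in the same region as u, then T_w is a subterm of the fireball T that is not under an abstraction.
- Otherwise, the abstraction whose body region contains w is inactive. That region has no application that is a redex, and all values are fireballs.

In both cases T_w has no weak redex, which proves the claim. If w is a variable, it is also inactive, so T_w is normal.

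By (∗), S(T) is therefore obtained by replacing T_v with S(T_v) for each v ∈ V, and cost(T) is the sum of the cost(T_v). The list P′ makes exactly these replacements, by Lemma 7 and the induction hypothesis.

The induction hypothesis applies to the first two kinds of recursive call because they concern proper subterms of no greater cost. In the third kind, ⟦b,e′⟧ has a weak redex. So Run makes at least one step and the cost decreases. ∎

**Cost.** Run makes at most n steps in total, and every call to it from Deep makes at least one. So Run creates O(n+1) objects and patches, and their flags need O(n+1) operations.

Each of these objects is expanded at most once. A later call is a hit, and a nested call is excluded by the decreasing measure. Each hit has positive cost, so there are at most n hits.

Every active node found leads to a call to Run, an expansion or a hit. Hence O(n+1) nodes are found in total. An expansion that finds q nodes uses one open and at most |P|+q+1 calls to next. The total is O(n+1) operations, and Lemma 6 proves Theorem 2(a). ∎

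## 5. Normal order: proof of Theorem 2(b)

Normal order contracts the first redex in preorder, with function parts before arguments. In the normal-order sequence from M, define:

- nf(M), the normal form;
- wh(M), the first term that is an abstraction or is normal.

For μ ∈ {nf, wh}, let c_μ(M) be the number of steps to μ(M), when it exists.

For k ≥ 1, the sequence from H A₁ … A_k first reduces H to wh(H). If this is an abstraction, the next step applies it to A₁. Otherwise, the arguments are normalised from left to right.

Call a node a *top* if it is not a function child. Each top has the form h s₁ … s_k, where k ≥ 0 and h is not an application. Its *spine* consists of the nodes h s₁ … s_i for 0 ≤ i ≤ k. Every node lies on exactly one spine.

**Index 3** lists the nodes in preorder. A top v = h s₁ … s_k has:

- the trigger (v,⊤) if h is an abstraction and k ≥ 1;
- the trigger (v,h,abs) if h is a variable and k ≥ 1;
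- the trigger (v,h,red) if h is a variable.

For a top u, the term ⟦u,e⟧ contains a redex exactly when t_u contains an active node.

We call Eval(nf, root, e₀).

```
Eval(μ,u,e):          // u = h s1 … sk is a top; u_i = h s1 … si
1  if h is a variable and e(h) is an object d:
       if k = 0: return Force(μ,d)
       r := Force(wh,d)
   else: r := mk(h,e,[])
2  i := 0
   while i < k and abs(r):                 // r = (λx.b, e', [], _)
       i := i+1
       r := Eval(wh, b, bind(e', x, mk(s_i,e,[])))
3  if i < k: return Scan(u, e, [(u_i,r)], the nodes of s_{i+1},…,s_k)
4  if μ = nf and abs(r):                   // r = (w, e', [], _)
       return Scan(w, e', [], the proper descendants of w)
5  return r

Scan(u,e,P,J):
   σ := a new stamp;  e' := open(e,u,σ)
   while v := next(e',J) exists:
       append (v, Eval(nf,v,e')) to P
       J := the part of J after the subtree of v
   return (u,e,P,σ)
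```

Objects enter environments only in line 2. They have no patches and their nodes are tops, so one call to next computes their red flag.

For such an object d = (u,e,[],_), Force(μ,d) returns the result stored for (μ,d), if there is one. This is a *hit*, of *weight* c_μ(⟦d⟧). Otherwise it is a *miss*: it calls Eval(μ,u,e), then stores and returns the result.

**Lemma 9.** Let u be a top, let e fit u, and put M = ⟦u,e⟧. If μ(M) exists, then Eval(μ,u,e) terminates, and:

1. its result denotes μ(M);
2. if μ = wh and the result is an abstraction, the result has no patches;
3. c_μ(M) is the number of iterations of line 2 plus the total weight of hits, counting nested calls.

*Proof.* We use lexicographic induction on (c_μ(M), |M|, δ). Here δ = 1 if u is a variable mapped to an object, and δ = 0 otherwise. We maintain that stored results are correct.

A miss in line 1 with k = 0 keeps the first two components and decreases δ. Every other recursive call, as shown next, performs a consecutive part of the sequence from M to μ(M). If some steps precede that part, its cost is smaller. If none do, it concerns a proper subterm of M and its cost is no greater. So the measure decreases in every recursive call.

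Apart from the immediate return in line 1, lines 1 and 2 follow the description of normal order above. After i iterations, the current term is

⟦r⟧ ⟦s_(i+1),e⟧ … ⟦s_k,e⟧,

where ⟦r⟧ is an abstraction or is normal. In line 3, ⟦r⟧ is normal and is not an abstraction. The whole term can then never become an abstraction, so both modes require its normal form. Line 4 requires a normal form by definition. In line 5, μ(M) has been reached.

It remains to check Scan. Let T be the denotation of (u,e,P,σ) during its loop. All patches are normal. The only patch that can be a function child is the initial one from line 3, and it is not an abstraction.

Thus every redex of T is of one of two kinds. It lies in the value of an exposed variable, or it is at an exposed application whose unpatched function child denotes an abstraction. In both cases the top of the corresponding spine is active.

That top belongs to the initial interval J. Indeed, the only exposed nodes outside that interval are u_(i+1), …, u_k in line 3 and w in line 4, and they give neither kind of redex. Exposed nodes already dropped from J are inactive.

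Therefore T is normal if next finds nothing. If next finds v, no redex precedes v. Since v is not a function child, reducing its subterm creates no redex before v. So normal order next normalises precisely the subterm ⟦v,e′⟧, as Scan does.

This proves claim 1, and adding the lengths of the consecutive parts gives claim 3. For claim 2, note that in mode wh a result with patches can originate only in line 3, where its node is an application. ∎

**Cost.** Let b be the total number of iterations of line 2. By Lemma 9, b ≤ n and there are at most n−b hits of positive weight.

At most b objects enter environments. Each pair (μ,d) is missed at most once, since the decreasing measure excludes a nested miss on the same pair. So there are at most 2b misses.

We claim that each call Eval(nf,v,e′) made by Scan itself performs a miss, a hit of positive weight, or an iteration of line 2. Suppose it performs neither of the first two. Since v = h s₁ … s_k is active, there are two cases.

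- If h is an abstraction, then k ≥ 1 and line 2 iterates.
- Otherwise h is mapped to an object d, and line 1 is a hit of weight zero. If k = 0, activity means that d is red, so the weight would be positive. Hence k ≥ 1 and c_wh(⟦d⟧) = 0. As d is red or an abstraction, it must be an abstraction. So line 2 iterates.

Scan therefore makes at most 2b + (n−b) + b calls to Eval. The total number of calls to Eval is at most

1 + b + 2b + (n+2b) ≤ 6n+1.

Each call accounts for O(1) operations. The heads and argument lists of the spines are tabulated in O(m) time beforehand. Lemma 6 proves Theorem 2(b). ∎

## 6. Lower bounds: proof of Theorem 3

Let a be a free variable, and put

I = λz.z,  Δ = λz.z z,  Δ′ = λz.a (z z).

Both reductions exploit the same fact. An application headed by a is inert, so the calculus passes over it without spending a step.

### 6.1 Proof of part (a)

An instance of *Directed 2-Edge-Coloured Walk* consists of:

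- a digraph on {1,…,N} with edges coloured 1 or 2;
- two vertices p and q;
- a sequence of colours c₁,…,c_ℓ.

The question is whether some walk from p to q has this colour sequence.

By [10], the NFA Acceptance hypothesis implies the following for all β, η > 0. Instances with Θ(N²) edges and ℓ = Θ(N^β) cannot be solved in time O(N^(2+β−η)).

Let X_r be the set of vertices reachable from p with colours c₁,…,c_r, so X₀ = {p}. Encode a set X by the argument list [X] = E₁ … E_N, where E_i = I if i ∈ X and E_i = a otherwise.

For a colour c and a vertex j, let i₁,…,i_s be the sources of the c-coloured edges into j. Define

```
G(c,j)   = λk. a (k a) (x_{i1} k I) … (x_{is} k I)
R(c,N+1) = h y_1 … y_N
R(c,j)   = G(c,j) (λy_j. R(c,j+1))                  for 1 ≤ j ≤ N
D_c      = λh. λx_1 … λx_N. R(c,1)
K_{ℓ+1}  = λx_1 … λx_N. a (Δ Δ) (x_q Δ' Δ')

t = (λd_1. λd_2. d_{c1} (d_{c2} (… (d_{cℓ} K_{ℓ+1}))) [X_0]) D_1 D_2
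```

This term has size m = Θ(N²+ℓ) and can be built in linear time. Put

K_r = λx₁…λx_N. R(c_r,1){h := K_(r+1)}.

Then t reduces in 2+ℓ steps to K₁ [X₀].

**Claim.** For 1 ≤ r ≤ ℓ, the term K_r [X_(r−1)] reduces in at most 4N steps to F⟨K_(r+1) [X_r]⟩, for some evaluation context F.

*Proof.* The first N steps substitute the entries E_i of [X_(r−1)] for the x_i. Suppose evaluation has reached an instance of R(c_r,j) in an evaluation context. Let C be the corresponding instance of λy_j.R(c_r,j+1). One step gives

a (C a) (E_(i₁) C I) … (E_(i_s) C I).

Arguments are evaluated from right to left, and a C I is a fireball. There are two cases.

- If j ∈ X_r, one of the displayed E_i is I. The rightmost such argument reduces as I C I → C I, and then to the instance of R(c_r,j+1) with y_j := I.
- If j ∉ X_r, all these arguments are fireballs. The next step reduces C a to the instance with y_j := a.

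In either case, at most three steps reach R(c_r,j+1) in an evaluation context, with the correct value for y_j. After j = N we reach K_(r+1) [X_r]. ∎

By the claim, at most 2+ℓ+4Nℓ+N steps reach a (Δ Δ) (E Δ′ Δ′) in an evaluation context. Here E = I if q ∈ X_ℓ, and E = a otherwise.

- If E = a, every further step contracts Δ Δ.
- If E = I, every step after the next one contracts Δ′ Δ′, because Δ′ Δ′ → a (Δ′ Δ′).

So for n = 4Nℓ+ℓ+N+4, the n-th redex has constant size and decides the instance.

Take β = 2γ−1, which lies in (0,2]. Then m = Θ(N²), n = Θ(m^γ) and n√m = Θ(N^(2+β)). An O((n√m)^(1−ε)) algorithm therefore refutes the hypothesis. The last sentence of part (a) is the case γ = 1. ∎

### 6.2 Proof of part (b)

Take a simple undirected graph on {1,…,N}. For a vertex j with neighbours i₁,…,i_s, put

```
R_j = λd. a (x_{i1} d) … (x_{is} d)
U_j = λr_1 … λr_N. a (r_{i1} Δ) … (r_{is} Δ)
```

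Let E(v,i) be Δ if v and i are adjacent, and a otherwise. Define

```
Q   = λx_1 … λx_N. λw. w R_1 … R_N
A_v = g E(v,1) … E(v,N) U_v
t   = (λg. a A_1 … A_N) Q
```

The size of t is O(N²). Under each of the three strategies, the first step substitutes Q. The arguments A_v are then treated one at a time.

In 2N+1 steps, A_v reduces to a applied to the terms R′_j Δ, one for each neighbour j of v. Here R′_j is R_j with every x_i replaced by E(v,i). One further step turns R′_j Δ into a applied to the terms E(v,i) Δ, one for each neighbour i of j.

Such a term is Δ Δ if v, j, i form a triangle. Otherwise it is the normal term a Δ.

So if the graph is triangle-free, all three strategies reach a β-normal form in at most 1+3N² steps. If it contains a triangle, all three diverge.

Run the assumed algorithm for its time bound in the triangle-free case, which is O(N^(3−2ε)). Report a triangle exactly when it has not halted. ∎

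## 7. The converse: proof of Theorem 4

We keep Run and replace the data structure of Lemma 6. Put

L = ⌈m^(1/3)⌉,  B = ⌈m^(1/2−ε/6)⌉,  K = m^(1/2+ε/6).

Cut the triggers of Index 1 into O(K) chunks of size at most B. Store environment entries in three-level arrays with path copying. A lookup then takes O(1) time and an update takes O(L) time.

Run never calls open. Its environments form a tree under bind, with n+1 nodes. An environment of depth d maps exactly the d binders above its region to objects.

**Checkpoints.** Only *checkpoints* store chunk bits. The root e₀ is a checkpoint. Any other environment whose depth is a multiple of L becomes one when it first acquires a descendant L levels below it.

Charge each checkpoint other than the root to the L environments below it on that path. These sets are disjoint, so there are at most n/L such checkpoints. Every environment has a checkpoint at most 2L levels above it, which can be found by following parent pointers.

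**Queries.** To answer next(e,J), first query that checkpoint as in Lemma 6, except for the search among the interior chunks. For this search, each checkpoint also stores a table giving the next set bit after every chunk. The table is built in O(K) time, and the query takes O(B) time.

Then consider the at most 2L variables bound since the checkpoint. For each one bound to an abstraction, binary-search its sorted trigger list. Return the earliest candidate. The total time is O(B + L log m).

**Building a checkpoint.** Let A be the Boolean incidence matrix of chunks against bound variables. It has O(m) ones. The bits of a new checkpoint are the OR of two vectors:

- the bits of the checkpoint L levels above it;
- the product Az, where z marks those of the L intervening variables that are bound to abstractions.

Order the columns of A by a heavy-path decomposition [13] of the forest of binders. Every downward path is then a union of O(log m) intervals. Cut A into L×L tiles. The support of z meets O(log m) groups of columns, so computing Az needs O((K/L) log m) tile–vector products.

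A tile with at most L^(2−ε) ones is multiplied directly, in time O(L^(2−ε)). For each other tile we run the OMv algorithm, restarting it after every L vectors. Then q products with that tile cost O(L^(3−ε) + qL^(2−ε)). There are O(m/L^(2−ε)) such tiles, so the first terms sum to O(mL).

Apart from this, a checkpoint costs O(K L^(1−ε) log m), including the copying of the bits and the construction of its table. The total time is

O(mL + n(B + L log m + K L^(−ε) log m)) = O(m^(4/3) + n·m^(1/2−ε/6) log m).

This is O((m+n)m^(1/2−ε/7)). ∎

## 8. What remains open

For n ≤ √m, Theorems 1 and 2 give linear time, which is optimal. For n = Θ(m^γ) with 1/2 < γ ≤ 3/2, Theorem 3(a) conditionally matches Theorem 1 up to subpolynomial factors. It does so in the setting of [1], where derivations need not end in a normal form.

For complete normalisation, Theorem 3(b) is a barrier only to combinatorial algorithms, since fast matrix multiplication detects triangles in subcubic time. I do not know whether algebraic methods lower the exponent in that case. I also do not know whether the bound is optimal when n is much larger than m^(3/2).
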